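\documentclass[12pt,reqno]{amsart}

\usepackage{amssymb}
\usepackage[letterpaper,margin=1.15in]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\hor}{hor}
\DeclareMathOperator{\ver}{ver}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\db}{\bar{\partial}}
\newcommand{\gsf}{g_{\mathrm{sf}}}
\newcommand{\norm}[1]{\lVert #1\rVert}

\title[Semiflat Asymptotics for Irregular Higgs Bundles]{A Short Proof of the Semiflat Asymptotics for Rank Two Irregular Higgs Bundles over the Projective Line}
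\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Chen and Li that, along generic curves in the moduli space of rank two irregular Higgs bundles over $\mathbb{C}P^1$, the Hitchin metric approaches the semiflat metric. The proof uses the maximum principle and Stokes' theorem. It constructs no approximate harmonic metric and inverts no operator. The rate is exponential in a power of the parameter even when weakly parabolic points are present, whatever their weights.
\end{abstract}

\maketitle

\section{Introduction}

Moduli spaces of Higgs bundles with poles carry hyperk\"ahler metrics \cite{BB04}, and in real dimension four they supply gravitational instantons of types ALG and ALG$^\ast$. Their geometry at infinity is found by comparing two metrics. The Hitchin metric $g_{L^2}$ is defined through a nonlinear elliptic equation, while the semiflat metric $\gsf$ \cite{Fre99} is computed from the spectral curve. Gaiotto, Moore and Neitzke \cite{GMN10} predicted that the difference is exponentially small far out in the regular locus.

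Over a compact curve, Mazzeo, Swoboda, Weiss and Witt obtained a polynomial rate \cite{MSWW19} from their gluing construction \cite{MSWW16}. Dumas and Neitzke \cite{DN19} proved an exponential rate on the Hitchin section, and Fredrickson \cite{Fre20} extended it to generic rays. Simple poles were treated in \cite{FMSW22}. Mochizuki \cite{Moc23,Moc24} gave another proof in the compact case by estimating harmonic $1$-forms. It relies on \cite{MS23}, where the harmonic metric is approximated by patching solutions of Dirichlet problems.

Chen and Li \cite[Th.~1.1]{CL22} considered rank two irregular Higgs bundles over $\mathbb{C}P^1$, with trivial parabolic structure at the weakly parabolic points. Along a generic curve with parameter $t$, they showed that $g_{L^2}-\gsf$ decays faster than every power of $t$, and that it is $O(\ee^{-ct^\sigma})$ if there are no weakly parabolic points. Their proof glues local models, bounds the inverse of the linearized equation in weighted spaces depending on $t$, and perturbs to a solution. Recently Cao \cite{Cao26a}, also using glued metrics, proved a comparison for seven four-dimensional families which includes derivatives and is uniform in the singular data. There the rate is $|t|^{-1/10}$ for the two families having a simple pole. We prove the following.

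\begin{theorem}\label{Main_thm}
Let $q_t$ be a generic curve in the Hitchin base, and allow arbitrary weights at the weakly parabolic points. There are constants $c,c',t_0,\sigma>0$ such that
\[
\Big|\norm{v}_{g_{L^2}}^2-\norm{v}_{\gsf}^2\Big|\leqslant c\,\ee^{-c'|t|^{\sigma}}\norm{v}_{\gsf}^2
\]
for all $|t|\geqslant t_0$, all Higgs bundles $[(\db_E,\varphi_t)]$ with $-\det\varphi_t=q_t$, and all tangent vectors $v$ at $[(\db_E,\varphi_t)]$.
\end{theorem}

The curves and the exponent $\sigma$ are specified in Section \ref{Curve_subsec}. The curves of \cite{CL22} are among them, so Theorem \ref{Main_thm} contains both assertions of \cite[Th.~1.1]{CL22}. We deduce it from a statement about a single Higgs bundle. Roughly, a quadratic differential $q$ is \emph{$R$-separated} if its zeros and simple poles lie in separate disks, each having a collar on which $|q|\geqslant R^2|\dd z|^2$; see Definition \ref{Sep_def}.

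\begin{theorem}\label{Sep_thm}
If $q=-\det\varphi$ is $R$-separated and $R\geqslant1$, then every tangent vector $v$ at $[(\db_E,\varphi)]$ satisfies
\[
\Big|\norm{v}_{g_{L^2}}^2-\norm{v}_{\gsf}^2\Big|\leqslant c\,\ee^{-R}\norm{v}_{\gsf}^2,
\]
where $c$ depends only on the degree of the polar divisor.
\end{theorem}

We work throughout with the true harmonic metric $h$. Let $\partial_h$ and $\partial_\infty$ be the $(1,0)$-parts of the Chern connections of $h$ and of the decoupled harmonic metric. The proof has three steps.
\begin{itemize}
\item A scalar maximum principle shows that the eigenlines of $\varphi$ are almost orthogonal outside the disks.
\item The diagonal part of $\partial_h-\partial_\infty$ is a holomorphic $1$-form on the spectral curve. Its real part is almost exact by the first step, so the form is small.
\item Horizontal and vertical vectors have explicit representatives which are adjoint to each other, up to sign and an error controlled by the first two steps. Orthogonal projection then gives the theorem.
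\end{itemize}
No quantitative information is needed inside the disks. In particular, a zero of $q_t$ running into a weakly parabolic point causes no difficulty: the two points share one disk.

Several ingredients come from earlier work. The first step is a rank two form of the estimates of Minsky \cite{Min92}, Simpson \cite{Sim90} and Mochizuki \cite{Moc16}. The holomorphic $1$-form was introduced in the compact case by Mochizuki \cite{Moc24}, to describe a correction to $\gsf$, and Cao \cite{Cao26a} uses its analogue on a local model at a simple pole. Our representatives are essentially those of \cite{Moc23,Moc24}, which develop the holomorphic vector field argument of \cite{DN19}. The final projection is a version of the hypercircle method \cite{PS47}; Cao \cite{Cao26b} similarly combines projection with the symplectic form in complex dimension two. What seems to be new is the direct estimate of the $1$-form in Proposition \ref{Beta_prop} and its use in the identity \eqref{Key_eq}. Together they remove the need to approximate $h$.

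Section 2 sets up the two metrics. The only result on Hitchin's equation that we quote is the existence of $h$. Section 3 shows that generic curves are separated. The first two steps are carried out in Section 4, and the third in Section 5.

\section{Preliminaries}

\subsection{Irregular Higgs bundles and the moduli space}
The setting is that of \cite{CL22}. Let $C=\mathbb{C}P^1$, and let $D=\sum_{x\in S}m_x\cdot\{x\}$ have degree $N\geqslant4$. The set $S$ is divided into the irregular points $I=I_u\cup I_t$ (untwisted and twisted), where $m_x\geqslant2$, and the parabolic points $P=P_w\cup P_s$ (weakly and strongly parabolic), where $m_x=1$. Put
\[
k_x=2m_x\quad(x\in I_u\cup P_w),\qquad k_x=2m_x-1\quad(x\in I_t\cup P_s).
\]
Each $x\in S$ has weights $0<\alpha_{x,1}\leqslant\alpha_{x,2}<1$ with sum $1$. They are distinct on $P_s$, and are $1/4,3/4$ on $I_t$. Equal weights mean a trivial parabolic structure.

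Fix a quadratic differential $q_0$, holomorphic off $S$, with a pole of order $k_x$ at each $x\in I\cup P_w$ and at most simple poles on $P_s$. The Hitchin base is $\mathcal{B}=q_0+H^0(C,K^2(D))$. Its regular locus $\mathcal{B}'$ consists of those $q$ whose zeros are simple and which have a pole at every point of $P_s$.

We only need the part $\mathcal{M}'$ of the moduli space lying over $\mathcal{B}'$. Its points are the isomorphism classes of pairs $(\db_E,\varphi)$, where $E$ has rank two and degree $-|S|$, and
\[
\varphi\in H^0(C,\mathfrak{sl}(E)\otimes K(D)),\qquad q:=-\det\varphi\in\mathcal{B}'.
\]
This fixes the polar parts of $\varphi$ up to local holomorphic gauge, as one sees in the frames of Section \ref{Dec_subsec}. The line $L_x\subset E_x$ of weight $\alpha_{x,2}$ is the kernel of the leading coefficient of $\varphi$ for $x\in I_t\cup P_s$, and its eigenline for a prescribed eigenvalue for $x\in I_u\cup P_w$. On $\det E\cong\mathcal{O}(-|S|)$ we fix the flat metric $h_{\det}=\prod_{x\in S}|z-x|^2$, choosing the coordinate so that $\infty\notin S$.

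Let $Z$ be the zero set of $q$. The spectral curve $\pi:\Sigma\to C$ is the smooth double cover on which $q=\lambda^2$ for a meromorphic $1$-form $\lambda$. It is branched over the $2N-4$ points of $Z\cup I_t\cup P_s$. Hence it is connected and the Higgs bundle is stable. The forms in $\mathcal{H}=H^0(\Sigma,K_\Sigma)$ are odd under the exchange of sheets, and $\omega\mapsto2\lambda\omega$ maps $\mathcal{H}$ isomorphically onto $H^0(C,K^2(D))$. We put
\[
\psi=\varphi/\lambda,\qquad\text{so that}\quad\psi^2=1,\quad\tr\psi=0.
\]
The endomorphism $\psi$ is odd as well. Products of two odd objects, and norms of odd objects, will be regarded as living on $C$.

\subsection{Decoupled harmonic metric and normal forms}\label{Dec_subsec}
Let $\mathcal{L}\subset\pi^\ast E$ be the eigenline bundle of $\lambda$; it has degree $2-N-|S|$. On $\Sigma^\circ=\Sigma\setminus\pi^{-1}(Z\cup S)$ we give it a flat metric such that $\log|e|^2-\kappa\log|z|$ is bounded near each puncture. Here $e$ is a local generator, $z$ is a coordinate on $C$ centered at the image of the puncture, and $\kappa$ is as follows. Over $Z$ it is $1/2$, and over $I_t\cup P_s$ it is $3/2$. Over $x\in I_u\cup P_w$ it is $2\alpha_{x,2}$ at the point where $\mathcal{L}=L_x$, and $2\alpha_{x,1}$ at the other point. These data have parabolic degree zero, so the metric exists and is unique up to scale.

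Making the two eigenlines orthogonal, we obtain the \emph{decoupled harmonic metric} $h_\infty$ on $E|_{C\setminus(Z\cup S)}$. It is flat and $\partial_\infty\psi=0$. We scale it so that $\det h_\infty=h_{\det}$.

Near each $p\in Z\cup S$ we now choose a holomorphic frame $(e_1,e_2)$, with $e_2(p)\in L_p$ if $p\in S$. A bounded harmonic function on a punctured disk is the real part of a holomorphic function, so we may rescale $e$ to make $|e|^2/|z|^\kappa$ constant. For $p\in I_u\cup P_w$ this gives an eigenframe in which $h_\infty=\diag(|z|^{2\alpha_{p,1}},|z|^{2\alpha_{p,2}})$.

At a branch point put $z=w^2$, arrange $|e|^2=2|z|^\kappa$, and separate even and odd parts: $e=e_2+we_1$ and $\lambda=w\lambda_0$. The form $\lambda_0$ has order $-m_p$ in $z$, where $m_p=0$ for $p\in Z$. The equation $\varphi e=\lambda e$ and the orthogonality of $e_2\pm we_1$ give
\begin{equation}\label{Normal_eq}
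\varphi e_1=\lambda_0e_2,\qquad\varphi e_2=z\lambda_0e_1,\qquad h_\infty=\diag(|z|^{\kappa-1},|z|^{\kappa}).
\end{equation}
The leading coefficient of $\varphi$ kills $e_2(p)\neq0$ but not $e_1(p)$, so $(e_1,e_2)$ is a frame.

In these frames define the flat metrics
\[
h_p=\diag(|z|^{2\alpha_{p,1}},|z|^{2\alpha_{p,2}})\quad(p\in S),\qquad h_p=\diag(1,1)\quad(p\in Z).
\]
For $p\in I\cup P_w$ we have $h_p=h_\infty$. For $p\in P_s$ we have $0<\alpha_{p,2}-\alpha_{p,1}<1$, so \eqref{Normal_eq} gives
\begin{equation}\label{Strong_eq}
|\varphi/\dd z|_{h_p}=O(|z|^{\delta-1})\quad\text{for some }\delta>0.
\end{equation}

\subsection{Harmonic metric}
We quote the following case of the nonabelian Hodge correspondence; see \cite{Sim90,BB04} and, for twisted poles, \cite[Th.~1.1]{Moc21}.

\begin{theorem}
Every point of $\mathcal{M}'$ has a unique Hermitian metric $h$ on $E|_{C\setminus S}$ such that $\det h=h_{\det}$, $F_h+[\varphi,\varphi^\ast]=0$, and $|e_i|_h=O(|z|^{\alpha_{x,i}-\varepsilon})$ near each $x\in S$ for all $\varepsilon>0$.
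\end{theorem}

Norms and adjoints refer to $h$ unless marked otherwise. On $\End E$-valued forms put $D''=\db_E+[\varphi,\cdot]$ and $D'=\partial_h+[\varphi^\ast,\cdot]$. For $1$-forms define
\[
\tau^\dagger=(\tau^{1,0})^\ast-(\tau^{0,1})^\ast,\qquad
\Omega(\tau_1,\tau_2)=\ii\int_C\tr(\tau_1\wedge\tau_2),\qquad
\langle\tau_1,\tau_2\rangle=\Omega(\tau_1,\tau_2^\dagger).
\]
Then $\Omega$ is antisymmetric and $\langle\cdot,\cdot\rangle$ is the $L^2$ inner product, whose density we denote by $|\tau|^2=\ii\tr(\tau\wedge\tau^\dagger)$. The map $\dagger$ is an antilinear isometry, and for every section $G$ of $\End E$,
\begin{equation}\label{Dagger_eq}
\tau^{\dagger\dagger}=-\tau,\qquad(D'G)^\dagger=D''(G^\ast).
\end{equation}
Scalar forms on $\Sigma$ are normed in the same way; thus $\norm{\omega}^2=\ii\int_\Sigma\omega\wedge\bar\omega$ for $\omega\in\mathcal{H}$.

Recall that a subharmonic function on a punctured disk which is at most $o(|\log|z||)$ extends subharmonically over the puncture. It is then bounded above there, and its Laplacian has locally finite mass. The next lemma is standard; compare \cite[Lem.~3.1]{Sim88}.

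\begin{lemma}\label{Bochner_lem}
\begin{enumerate}[label=(\roman*)]
\item If $G$ is a local holomorphic section of $\End E$ commuting with $\varphi$, then $\ii\partial\db|G|^2=|D'G|^2$. In particular, if $G$ is bounded near $x\in S$, then $D'G$ is $L^2$ near $x$.
\item Near $x\in S$, the metrics $h$ and $h_x$ are mutually bounded and $\partial_h-\partial_{h_x}$ is $L^2$. In particular, $\psi$ is bounded near $I\cup P_w$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Write $\varphi=\phi\,\dd z$. Hitchin's equation reads $[\nabla_{\bar z},\nabla_z]=[\phi,\phi^\ast]$. Since $[\phi,G]=0$,
\[
\partial_z\partial_{\bar z}|G|^2=|\nabla_zG|^2+\tr\big([\phi,[\phi^\ast,G]]\,G^\ast\big)=|\nabla_zG|^2+|[\phi^\ast,G]|^2.
\]

(ii) Apply the same computation to the identity map $G:(E,h_x)\to(E,h)$. Put $\mu=|G|^2$ and $b=\nabla_zG$, so that $b\,\dd z=\partial_h-\partial_{h_x}$. The flat metric $h_x$ satisfies Hitchin's equation up to an error of size $M=|[\phi,\phi^{\ast_{h_x}}]|_{h_x}$. Hence
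\[
\mu_{z\bar z}\geqslant|b|^2-M\mu,\qquad(\log\mu)_{z\bar z}\geqslant-M,
\]
where the second inequality uses $|\mu_z|^2\leqslant\mu|b|^2$. Now $M=0$ unless $x\in P_s$, and then $M=O(|z|^{2\delta-2})$ by \eqref{Strong_eq}. So $\log\mu+c|z|^{2\delta}$ is subharmonic for large $c$. It is at most $o(|\log|z||)$, so $\mu$ is bounded. Since $\det h$ and $\det h_x$ are mutually bounded, so are $h$ and $h_x$. Finally, for large $c$ the bounded function $\mu+c|z|^{2\delta}$ satisfies $\partial_z\partial_{\bar z}(\mu+c|z|^{2\delta})\geqslant|b|^2$, and therefore $b\in L^2$.
\end{proof}

\subsection{The two metrics}
Let $\mathcal{E}$ be the closure in $L^2$ of $D''C_0^\infty(C\setminus S,\End E)$, and let $\Pi$ be the orthogonal projection onto $\mathcal{E}^\perp$.

\begin{lemma}\label{Exact_lem}
\begin{enumerate}[label=(\roman*)]
\item Let $\gamma$ be a smooth section of $\End E$ over $C\setminus S$ with $D''\gamma\in L^2$. Suppose that near each $x\in S$ it is the sum of a bounded section and $z$ times a square integrable one. Then $D''\gamma\in\mathcal{E}$.
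\item If $\tau\in L^2$ is smooth on $C\setminus S$ and $D''\tau=0$, then $\Omega(\mathcal{E},\tau)=0$. Equivalently, $\tau^\dagger\in\mathcal{E}^\perp$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), take cutoffs $\rho_n$ rising from $0$ to $1$ on $\ee^{-2n}\leqslant|z|\leqslant\ee^{-n}$, with $|z\,\dd\rho_n|\leqslant c/n$. Then $\norm{\dd\rho_n}^2\leqslant c'/n$. Hence $\gamma\,\db\rho_n\to0$ and $D''(\rho_n\gamma)\to D''\gamma$ in $L^2$. For (ii), integrate $\tr(D''\gamma\wedge\tau)=\dd\tr(\gamma\tau^{1,0})$ with $\gamma$ compactly supported.
\end{proof}

A tangent vector $v$ is represented by the derivative $\tau=\dot\eta+\dot\varphi$ of a family $(\db_{E,s},\varphi_s)$ with fixed flags, and $D''\tau=0$. Two representatives differ by $D''\gamma$, where $\gamma$ is smooth on $C$ and preserves the parabolic structure. Such a $\gamma$ is bounded by Lemma \ref{Bochner_lem}(ii), so two $L^2$ representatives agree modulo $\mathcal{E}$. Allowing $\dot\eta$ to have a trace changes nothing, because $H^1(C,\mathcal{O})=0$. The \emph{Hitchin metric} is
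\begin{equation}\label{Hitchin_eq}
\norm{v}^2_{g_{L^2}}=2\norm{\Pi\tau}^2
\end{equation}
for any $L^2$ representative $\tau$. This agrees with the usual definition, used in \cite[Sec.~6]{CL22}, as $2\norm{\tau-D''\dot h}^2$. Indeed, there $\dot h$ is bounded with $D''\dot h\in L^2$, so $D''\dot h\in\mathcal{E}$, and the Coulomb condition says that $\tau-D''\dot h\in\mathcal{E}^\perp$.

The line bundle $\mathcal{L}$ identifies a fiber of $\mathcal{M}'\to\mathcal{B}'$ with a component of the Picard variety of $\Sigma$ \cite{BNR89}. So the vertical tangent space is $H^1(\Sigma,\mathcal{O})=\overline{\mathcal{H}}$. The vertical vector $\ver(\bar\omega)$ is represented by $\xi\psi$, where $\xi$ is any odd $(0,1)$-form which is Dolbeault cohomologous to $\bar\omega$ and vanishes near the ramification points.

The holonomy of $(\mathcal{L},h_\infty)$ identifies the same fiber with the set of unitary characters of $H_1(\Sigma^\circ,\mathbb{Z})$ having prescribed values on small loops around the punctures. A path in $\mathcal{M}'$ is \emph{horizontal} if this character is constant for the Gauss--Manin connection. Let $\hor(\omega)$ be the horizontal vector lying over $\dot q=2\lambda\omega$. Every tangent vector is uniquely of the form $\hor(\omega_1)+\ver(\bar\omega_2)$, and the \emph{semiflat metric} \cite{Fre99,Fre20} is
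\begin{equation}\label{Semiflat_eq}
\norm{\hor(\omega_1)+\ver(\bar\omega_2)}^2_{\gsf}=2\norm{\omega_1}^2+2\norm{\omega_2}^2.
\end{equation}

\section{Separated Differentials}

\subsection{Disks and collars}

\begin{definition}\label{Sep_def}
A differential $q\in\mathcal{B}'$ is \emph{$R$-separated} if the points $p\in Z\cup P_s$ have pairwise disjoint neighborhoods $U_p\subset C\setminus I$, with biholomorphisms $z_p:U_p\to\{|z|<5\}$, such that on each collar $\{1\leqslant|z_p|<5\}$ the differential $q$ has no pole and $|q|\geqslant R^2|\dd z_p|^2$.
\end{definition}

Thus $p$ is the only branch point in $U_p$, and $|z_p(p)|<1$. The disk $\{|z_p|<1\}$ may also contain points of $P_w$.

\subsection{A curve in the Hitchin base}\label{Curve_subsec}
Suppose that $0\in I$. Put $j(0)=k_0-m_0+N-4$, and $j(x)=k_x-m_x$ for $x\in I\setminus\{0\}$. By a \emph{generic curve} we mean a family
\begin{equation}\label{Curve_eq}
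q_t=q_0+\frac{\nu\,t\,z^{N-4}+\sum_{b=0}^{N-5}\nu_b(t)z^b}{\prod_{x\in S}(z-x)^{m_x}}\,\dd z^2,\qquad\nu\neq0,\quad\nu_b(t)=o\big(|t|^{(k_0-m_0+b)/j(0)}\big).
\end{equation}
The parameter $t$ may be complex. The curves of \cite[Sec.~3.2]{CL22} are particular lifts to $\mathcal{M}'$ of such families, with $0\in I_u$ and $t>0$. Let $\sigma>0$ be the smallest of the numbers
\[
\frac{k_x-2}{2j(x)}\quad(x\in I),\qquad\text{and}\quad\frac12\quad\text{if }P\neq\varnothing.
\]

\begin{lemma}\label{Curve_lem}
There is $c'>0$ such that, for $|t|$ large, $q_t$ lies in $\mathcal{B}'$ and is $c'|t|^\sigma$-separated.
\end{lemma}

\begin{proof}
For $x\in I$ substitute $z=x+r\zeta$, where $r^{j(x)}=1/t$. By \eqref{Curve_eq},
\[
r^{k_x-2}q_t\longrightarrow\zeta^{-k_x}\big(A_x+B_x\zeta^{j(x)}\big)\,\dd\zeta^2
\]
locally uniformly on $\mathbb{C}^\ast$, with $A_xB_x\neq0$. Around the $j(x)$ simple zeros of the limit take fixed $\zeta$-disks whose closures are disjoint and avoid $0$, and rescale each to radius $5$. For $|t|$ large, each contains exactly one zero of $q_t$, which is simple, and $|q_t|\geqslant c|t|^{(k_x-2)/j(x)}|\dd z_p|^2$ on its collar.

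For $x\in P$ take a small fixed disk centered at $x$. On its collar $t^{-1}q_t$ converges uniformly to $\nu z^{N-4}\dd z^2/\prod_{y\in S}(z-y)^{m_y}$, which has a simple pole at $x$ and no other zero or pole in the closed disk. So $|q_t|\geqslant c|t|\,|\dd z_p|^2$ on the collar, and by the argument principle $q_t$ has one more pole than zeros in the disk. If $x\in P_w$, there is therefore exactly one zero. If $x\in P_s$, there is a simple pole and no zero.

For $|t|$ large all these disks are disjoint and avoid $I$. They contain
\[
\sum_{x\in I}j(x)+|P_w|=\sum_{x\in S}(k_x-m_x)+N-4=\sum_{x\in S}k_x-4
\]
simple zeros, which is the total number of zeros of $q_t$.
\end{proof}

\section{A Priori Estimates}

Fix a Higgs bundle for which $q$ is $R$-separated, with $R\geqslant1$. From now on $\lesssim$ denotes an inequality up to a constant depending only on $N$. The bounds of Section 2 near $S$ serve only to remove singularities, and do not enter these constants.

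Put $C_r=C\setminus\bigcup_p\{|z_p|<r\}$ and $\Sigma_r=\pi^{-1}(C_r)$. Fix a smooth real function on $\mathbb{C}$ which equals $1$ near $\{|z|\leqslant3\}$ and has compact support in $\{|z|<4\}$. Composing it with each $z_p$ and extending by zero gives a function $\chi$ on $C$.

Each $\pi^{-1}(U_p)$ is a disk, so a form $\omega\in\mathcal{H}$ has a unique odd primitive $a$ there. On the collar, $2a$ is the integral of $\omega$ along a lift of a circle $|z_p|=\mathrm{const}$, since this lift joins the two sheets. The mean value inequality for $\omega$ gives
\begin{equation}\label{Primitive_eq}
|a|\lesssim\norm{\omega}\quad\text{on }\{3\leqslant|z_p|\leqslant4\}.
\end{equation}
Hence $\omega-\dd(\chi a)$ and $\omega-\partial(\chi a)$ are supported in $\Sigma_3$ and have norm $\lesssim\norm{\omega}$.

\subsection{The eigenlines}
In a suitable unitary frame at a point, $\psi=\left(\begin{smallmatrix}1&y\\0&-1\end{smallmatrix}\right)$. Therefore $u:=|\psi|^2-2=|y|^2$ satisfies
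\begin{equation}\label{Algebra_eq}
|\psi-\psi^\ast|^2=2u,\qquad|[\psi^\ast,\psi]|^2=8u+2u^2.
\end{equation}

\begin{proposition}\label{Psi_prop}
We have $u\lesssim\ee^{-2R}$ on $C_2$, and $\norm{D'\psi}_{L^2(C_3)}\lesssim\ee^{-R}$.
\end{proposition}

\begin{proof}
By Lemma \ref{Bochner_lem}(i), $\ii\partial\db u=|D'\psi|^2$, and the $(0,1)$-part of $D'\psi$ is $\bar\lambda[\psi^\ast,\psi]$. Consider the cylinder $0<\varrho<\log4$, where $\varrho=\log|z_p|$, with the metric $|\dd z_p/z_p|^2$. There \eqref{Algebra_eq} gives
\[
\Delta u\geqslant8R^2(4u+u^2).
\]
The function $W(\varrho)=6/\sinh^2(\sqrt8R\varrho)$ solves $W''=8R^2(4W+W^2)$. Hence $W(\varrho)+W(\log4-\varrho)$ is a supersolution which is infinite at both ends, and $u$ minus this function cannot have a positive maximum. So $u\leqslant2W(\log2)\lesssim\ee^{-2R}$ on $\{|z_p|=2\}$.

The set $C_2$ meets $Z\cup S$ only in points of $I\cup P_w$, near which $u$ is bounded. Thus $u$ extends to a subharmonic function on $C_2$, and the first claim follows from the maximum principle. For the second, take a fixed cutoff $\rho\geqslant0$ which equals $1$ on $C_3$ and is supported in the interior of $C_2$. Then
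\[
\int_{C_3}|D'\psi|^2\leqslant\int_C\rho\,\ii\partial\db u=\int_Cu\,\ii\partial\db\rho\lesssim\ee^{-2R}.\qedhere
\]
\end{proof}

\subsection{The connection}
Put $\beta=\partial_h-\partial_\infty$ and $\theta=\tr(\psi\beta)$. Since $h_\infty$ is flat, Hitchin's equation for $\beta=b\,\dd z$ and $\varphi=\phi\,\dd z$ becomes
\begin{equation}\label{Dbarb_eq}
\partial_{\bar z}b=[\phi,\phi^\ast].
\end{equation}
Since $\det h=\det h_\infty$, the form $\beta$ is trace free, so $\beta\psi+\psi\beta=\theta$. Also $\beta\psi-\psi\beta=\partial_h\psi$, because $\partial_\infty\psi=0$. Hence
\begin{equation}\label{Split_eq}
2\beta=\theta\psi-\psi\,\partial_h\psi.
\end{equation}

\begin{lemma}\label{Theta_lem}
The form $\theta$ is holomorphic on all of $\Sigma$.
\end{lemma}

\begin{proof}
By \eqref{Dbarb_eq}, $\partial_{\bar z}\tr(\phi b)=\tr(\phi[\phi,\phi^\ast])=0$. So the quadratic differential $Q=\tr(\varphi\beta)=\lambda\theta$ is holomorphic off $Z\cup S$, and $\theta$ is holomorphic on $\Sigma^\circ$.

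Near $x\in I\cup P_w$ we have $h_x=h_\infty$. By Lemma \ref{Bochner_lem}(ii), $\theta$ is $L^2$ there, so it extends holomorphically.

Near $p\in Z\cup P_s$, in the frame \eqref{Normal_eq}, $\varphi$ is off-diagonal and $\partial_{h_p}-\partial_\infty$ is diagonal. Thus $Q=\tr(\varphi(\partial_h-\partial_{h_p}))$. If $p\in Z$, this is smooth at $p$, while $\lambda$ is a unit times $w\,\dd z$. If $p\in P_s$, it is integrable by \eqref{Strong_eq} and Lemma \ref{Bochner_lem}(ii), so it has at most a simple pole, while $\lambda$ is a unit times $w^{-1}\dd z$. In both cases $Q/\lambda$ is a holomorphic multiple of $\dd z/w=2\,\dd w$.
\end{proof}

\begin{proposition}\label{Beta_prop}
We have $\norm{\theta}\lesssim\ee^{-R}$ and $\norm{\beta}_{L^2(C_3)}\lesssim\ee^{-R}$.
\end{proposition}

\begin{proof}
Let $f=\log(|e|^2_h/|e|^2_{h_\infty})$, where $e$ is a local generator of $\mathcal{L}$. This is a smooth real function on $\Sigma^\circ$, and it is bounded near the punctures in $\Sigma_3$ by Lemma \ref{Bochner_lem}(ii). As $\partial_\infty$ preserves $\mathcal{L}$, we have $\partial f=h(\beta e,e)/h(e,e)$. Since $\psi e=e$, \eqref{Split_eq} gives $|\theta-2\partial f|\leqslant|\psi|\,|\partial_h\psi|$. By Proposition \ref{Psi_prop},
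\[
\norm{\theta+\bar\theta-2\,\dd f}_{L^2(\Sigma_3)}\lesssim\ee^{-R}.
\]
Let $a$ be the odd primitive of $\theta$, and put $\hat\theta=\theta-\dd(\chi a)$. This smooth closed form is supported in $\Sigma_3$, and $\norm{\hat\theta}\lesssim\norm{\theta}$. Stokes' theorem gives $\int_\Sigma\hat\theta\wedge\dd f=0$; there are no terms from the punctures because $f$ is bounded there. Therefore
\[
\norm{\theta}^2=\ii\int_\Sigma\hat\theta\wedge(\theta+\bar\theta)=\ii\int_{\Sigma_3}\hat\theta\wedge(\theta+\bar\theta-2\,\dd f)\lesssim\ee^{-R}\norm{\theta}.
\]
The bound on $\beta$ now follows from \eqref{Split_eq} and Proposition \ref{Psi_prop}.
\end{proof}

\section{Asymptotic Metric}

\subsection{Horizontal and vertical representatives}
Let $\omega\in\mathcal{H}$ have odd primitive $a$. On each $U_p$ put
\[
X=a/\lambda,\qquad G=\iota_X\varphi=a\psi.
\]
The vector field $X$ is holomorphic on $U_p$, because $a$ vanishes at the ramification point, and it vanishes on $P\cap U_p$. Its Lie derivative satisfies $\mathrm{Lie}_Xq=2\lambda\,\dd a=2\lambda\omega$. The section $G$ is holomorphic on $U_p$. It is bounded near $P$ by \eqref{Strong_eq} and Lemma \ref{Bochner_lem}(ii), so $D'G$ is locally $L^2$ on $U_p$ by Lemma \ref{Bochner_lem}(i).

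Trivialize $E$ holomorphically over each $U_p$, and let $\partial_0$ be the $(1,0)$-part of the trivial connection.

\begin{lemma}\label{Hor_lem}
The vector $\hor(\omega)$ has the $L^2$ representative
\[
H_0=\omega\psi-D''\big(\chi\,\iota_X(\partial_0-\partial_\infty)\big).
\]
\end{lemma}

\begin{proof}
We construct a horizontal family over $q_s=q+s\dot q$, where $\dot q=2\lambda\omega$ and $s$ is small and real. The construction of $X$, applied to $q_s$, gives holomorphic vector fields $X_s$ on $U_p$ with $\mathrm{Lie}_{X_s}q_s=\dot q$. They are smooth in $s$, by the integral formula for $a$ on the collar and Cauchy's formula. As in Moser's argument, the flow of $-X_s$ pulls $q_s$ back to $q$. Its inverse $\Phi_s$ is holomorphic near $\{|z_p|\leqslant4\}$, fixes the points of $P\cap U_p$, and satisfies $\Phi_s^\ast q=q_s$ and $\dot\Phi_0=X$.

Over $C_3$ the function $q_s/q$ is holomorphic and close to $1$, and we take $(E,(q_s/q)^{1/2}\varphi,h_\infty)$. Over $\{|z_p|<4\}$ we take $\Phi_s^\ast(E,\varphi,h_\infty)$. On the overlap we identify the two by the $h_\infty$-parallel transport $T_s:E_z\to E_{\Phi_s(z)}$ along the path $s'\mapsto\Phi_{s'}(z)$. This map is holomorphic and isometric because $h_\infty$ is flat. It intertwines the Higgs fields because $\psi$ is parallel. We obtain a Higgs bundle over $q_s$, together with its decoupled harmonic metric. Its flat eigenline bundle over $\Sigma_3$ does not depend on $s$. Loops in $\Sigma_3$ and small loops around the punctures generate $H_1(\Sigma^\circ,\mathbb{Z})$, so the family is horizontal.

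In the chosen trivializations, $T_s=1+s\,\iota_X(\partial_0-\partial_\infty)+O(s^2)$. Identify the smooth bundles with $E$ by $g_s=\exp(-\chi\log T_s)$ over $C_3$, and by the trivializations over the disks. These identifications agree where $\chi=1$, and the flags stay fixed. Over $C_3$ the family becomes $g_s^{-1}(\db_E,(q_s/q)^{1/2}\varphi)g_s$, whose derivative is $\omega\psi+D''\dot g_0=H_0$. Where $\chi=1$ it is $(\db_E,\Phi_s^\ast\varphi)$, whose derivative is
\[
\partial_0G=\partial_\infty G+[\partial_0-\partial_\infty,G]=\omega\psi-[\varphi,\iota_X(\partial_0-\partial_\infty)]=H_0.
\]
Finally, $H_0$ is $L^2$ near $S\cap C_3$ because $\psi$ is bounded there. Near the other points $x\in S$ it is a holomorphic matrix, so its norm is $O(|z|^{\alpha_{x,1}-\alpha_{x,2}})$, which is square integrable.
\end{proof}

We now replace $\partial_0$ by $\partial_h$, and make a matching choice in the vertical direction. With $\xi=\bar\omega-\db(\chi\bar a)$, define
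\[
H(\omega)=\omega\psi-D''(\chi\,\iota_X\beta),\qquad V(\omega)=\xi\psi+D''(\chi G^\ast).
\]

\begin{proposition}\label{Rep_prop}
The forms $H(\omega)$ and $V(\omega)$ are smooth on $C\setminus S$, $D''$-closed and $L^2$. Modulo $\mathcal{E}$ they represent $\hor(\omega)$ and $\ver(\bar\omega)$. Moreover,
\begin{gather}
\Omega(H(\omega),V(\omega))=\norm{\omega}^2,\qquad\Omega(V(\omega_1),V(\omega_2))=0,\label{Pairing_eq}\\
\norm{H(\omega)+V(\omega)^\dagger}=\norm{V(\omega)-H(\omega)^\dagger}\lesssim\ee^{-R}\norm{\omega}.\label{Adjoint_eq}
\end{gather}
\end{proposition}

\begin{proof}
By \eqref{Dbarb_eq}, $D''(\iota_X\beta)=-[\varphi^\ast,G]-[\beta,G]=-aD'\psi$. Hence
\begin{equation}\label{H_eq}
H(\omega)=\omega\psi+\chi a\,D'\psi-\db\chi\,\iota_X\beta.
\end{equation}
Where $\chi=1$ this equals $D'G$, so $H(\omega)$ is smooth across $Z$ and lies in $L^2$. Next, $H_0-H(\omega)=D''\gamma$ with $\gamma=\chi\,\iota_X(\partial_h-\partial_0)$, which is smooth on $C\setminus S$. Near $x\in P\cap U_p$ we have $X=O(|z|)$, $\partial_h-\partial_{h_x}\in L^2$ and $\partial_{h_x}-\partial_0=O(|z|^{-1})$. So $D''\gamma\in\mathcal{E}$ by Lemma \ref{Exact_lem}(i). Together with Lemma \ref{Hor_lem}, this proves the first two claims for $H(\omega)$.

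The form $\xi\psi$ is $D''$-closed and $L^2$, and it vanishes near $Z\cup P_s$. Cutting $\xi$ off near $I_t$ in the same way yields a representative of $\ver(\bar\omega)$, and changes $\xi\psi$ by $D''$ of a bounded section. The section $\chi G^\ast$ is bounded too, and $D''(\chi G^\ast)=(D'(\chi G))^\dagger\in L^2$. By Lemma \ref{Exact_lem}(i) both changes lie in $\mathcal{E}$, which proves the same claims for $V(\omega)$.

By Lemma \ref{Exact_lem}(ii), we may replace each $V$ in \eqref{Pairing_eq} by the corresponding $(0,1)$-form $\xi\psi$. The second pairing then vanishes by type. For the first, \eqref{H_eq} and $\tr(\psi\,\partial_h\psi)=0$ give $\tr(\psi H(\omega)^{1,0})=2\omega$. Hence
\[
\Omega(H(\omega),\xi\psi)=2\ii\int_C\omega\wedge\xi=\ii\int_\Sigma\omega\wedge\big(\bar\omega-\dd(\chi\bar a)\big)=\norm{\omega}^2.
\]

Finally, by \eqref{Dagger_eq},
\[
V(\omega)^\dagger=-\bar\xi\psi^\ast-D'(\chi a\psi)=-\bar\xi\psi^\ast-\partial(\chi a)\psi-\chi a\,D'\psi.
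\]
Adding \eqref{H_eq} and using $\bar\xi=\omega-\partial(\chi a)$, we obtain the identity
\begin{equation}\label{Key_eq}
H(\omega)+V(\omega)^\dagger=\bar\xi\,(\psi-\psi^\ast)-\db\chi\,\iota_X\beta.
\end{equation}
Its right side is supported in $C_3$. By \eqref{Primitive_eq} and $R\geqslant1$, we have $\norm{\xi}\lesssim\norm{\omega}$, and $|\dd z_p(X)|\lesssim\norm{\omega}$ on the support of $\db\chi$. So \eqref{Algebra_eq} and Propositions \ref{Psi_prop} and \ref{Beta_prop} give the inequality in \eqref{Adjoint_eq}. The equality there follows by applying $\dagger$.
\end{proof}

\subsection{Comparing \texorpdfstring{$g_{L^2}$ and $\gsf$}{the two metrics}}

\begin{proof}[Proof of Theorem \ref{Sep_thm}]
By Lemma \ref{Exact_lem}(ii), $H(\omega)^\dagger$ and $V(\omega)^\dagger$ lie in $\mathcal{E}^\perp$. So every $\tau\in L^2$ satisfies
\begin{align*}
\langle\Pi\tau,\Pi H(\omega)\rangle&=\Omega(\tau,V(\omega))+\langle\Pi\tau,H(\omega)+V(\omega)^\dagger\rangle,\\
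\langle\Pi\tau,\Pi V(\omega)\rangle&=\Omega(H(\omega),\tau)+\langle\Pi\tau,V(\omega)-H(\omega)^\dagger\rangle.
\end{align*}
Let $v=\hor(\omega_1)+\ver(\bar\omega_2)$, and put $\tau_1=\Pi H(\omega_1)$ and $\tau_2=\Pi V(\omega_2)$. Take $\tau=H(\omega_1)$ or $\tau=V(\omega_2)$ above. By \eqref{Pairing_eq} and \eqref{Adjoint_eq},
\[
\big|\norm{\tau_i}^2-\norm{\omega_i}^2\big|\lesssim\ee^{-R}\norm{\tau_i}\,\norm{\omega_i}\quad(i=1,2),\qquad
|\langle\tau_2,\tau_1\rangle|\lesssim\ee^{-R}\norm{\tau_2}\,\norm{\omega_1}.
\]
The first inequality implies $\norm{\tau_i}\lesssim\norm{\omega_i}$. Therefore
\[
\big|\norm{\tau_1+\tau_2}^2-\norm{\omega_1}^2-\norm{\omega_2}^2\big|\lesssim\ee^{-R}\big(\norm{\omega_1}^2+\norm{\omega_2}^2\big).
\]
By \eqref{Hitchin_eq} and \eqref{Semiflat_eq}, this is the theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main_thm}]
By Lemma \ref{Curve_lem}, Theorem \ref{Sep_thm} applies with $R=c'|t|^\sigma$ once $|t|$ is large.
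\end{proof}

\subsection{Uniformity}
The hypothesis of Theorem \ref{Sep_thm} involves only $q$, and its constant involves only $N$. Hence the constants in Theorem \ref{Main_thm} do not depend on the weights, on $\mathrm{Arg}(t)$, or on the point of the Hitchin fiber. If $N=4$, so that the moduli space has real dimension four, then \eqref{Curve_eq} with $t\in\mathbb{C}$ parametrizes all of $\mathcal{B}$. In that case the estimate holds uniformly on the whole end. The further comparison with the ALG and ALG$^\ast$ model metrics concerns $\gsf$ alone, and for it we refer to \cite[Sec.~6.3]{CL22}.

\end{document}
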